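# The ratios theorem for the classical compact groups from Vandermonde's determinant

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the formulas for Haar averages of ratios of characteristic polynomials over the unitary, orthogonal and symplectic groups. It uses only Weyl's integration formula, Vandermonde's determinant and the standard expansions of a determinant. It gives all the ratio theorems of Bump and Gamburd, in the larger range of parameters found by Conrey, Farmer and Zirnbauer and by Huckleberry, Püttmann and Zirnbauer.

## 1. The theorem

We write $\mathbb E_G$ for the average with respect to Haar probability measure on a compact group, or on a component of one.

**Theorem 1 (unitary groups).** *Let $N\ge1$ and $K,L,Q,R\ge0$, with $Q\le N+K$ and $R\le N+L$. Let $\alpha_1,\dots,\alpha_{L+K}$ be distinct nonzero complex numbers, and let $|\gamma_q|,|\delta_r|<1$. Put*
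$$A(z)=\prod_{q=1}^Q(1+\gamma_q/z),\qquad B(z)=\prod_{r=1}^R(1+\delta_r z).$$
*Then*
$$\mathbb E_{U(N)}\frac{\prod_{i=1}^L\det(I+\alpha_i^{-1}g^{-1})\prod_{i=1}^K\det(I+\alpha_{L+i}\,g)}{\prod_{q=1}^Q\det(I-\gamma_qg)\prod_{r=1}^R\det(I-\delta_rg^{-1})}=\frac{\sum_S T_S}{\prod_{q,r}(1-\gamma_q\delta_r)},\tag{1}$$
*where $S$ runs over the $L$-element subsets of $\{1,\dots,L+K\}$ and*
$$T_S=\left(\frac{\prod_{i\in S}\alpha_i}{\alpha_1\cdots\alpha_L}\right)^{N}\frac{\prod_{i\in S}A(\alpha_i)\prod_{j\notin S}B(\alpha_j)}{\prod_{i\in S,\,j\notin S}(1-\alpha_j/\alpha_i)}.$$

**Theorem 2 (orthogonal and symplectic groups).** *Let $k,l\ge0$. Let $x_1,\dots,x_k$ be nonzero complex numbers such that the $2k$ numbers $x_i^{\pm1}$ are distinct, and let $|y_1|,\dots,|y_l|<1$. Put*
$$Z(g)=\frac{\prod_{i=1}^k\det(I-x_ig)}{\prod_{j=1}^l\det(I-y_jg)},\qquad h(x)=\prod_{j=1}^l(1-y_jx).$$

*(a) Let $G$ be either component of $O(n)$, $n\ge1$, and let $\eta=\pm1$ be the value of $\det(-g)$ on $G$. If $l\le n+k-1$, then*
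$$\mathbb E_GZ=\frac{\sum_{\varepsilon\in\{\pm1\}^k}T_\varepsilon}{\prod_{i\le j}(1-y_iy_j)},\qquad T_\varepsilon=\Big(\prod_{i:\,\varepsilon_i=-1}\eta x_i^n\Big)\frac{\prod_i h(x_i^{\varepsilon_i})}{\prod_{i<j}(1-x_i^{\varepsilon_i}x_j^{\varepsilon_j})}.\tag{2}$$

*(b) If $l\le 2N+k+1$, then*
$$\mathbb E_{Sp(2N)}Z=\frac1{\prod_{i<j}(1-y_iy_j)}\sum_{\varepsilon\in\{\pm1\}^k}\Big(\prod_{i:\,\varepsilon_i=-1}x_i^{2N}\Big)\frac{\prod_i h(x_i^{\varepsilon_i})}{\prod_{i\le j}(1-x_i^{\varepsilon_i}x_j^{\varepsilon_j})}.\tag{3}$$

The distinctness assumptions only make the individual terms finite. Without them the formulas hold as limits, since the left sides are continuous.

These statements contain Theorems 3–8 of Bump and Gamburd [BG], which assume $Q,R\le N$ or $l\le N$. In the numbering of the arXiv version:

- Their Theorem 3 is (1), with $S=\{\sigma(1),\dots,\sigma(L)\}$.
- Their Theorems 4, 5 and 8 are the cases $Sp(2N)$, $SO(2N)$ and $O^-(2N)$, with $x_i$ replaced by $-x_i$. Here $O^-(n)$ is the component of determinant $-1$.
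- Their Theorem 6, for $O(2N)$, is the mean of the formulas for the two components.
- Their Theorem 7 is the case $SO(2N+1)$. The factor printed there as $1+x_i^{\varepsilon_i}y_j$ should be $1-x_i^{\varepsilon_i}y_j$, as the case $k=l=1$, $x_1=y_1$ shows.

Empty denominators give the formulas for averages of products.

## 2. Earlier proofs, and what is new

The formulas and their ranges are known. They have been proved in the following ways.

1. Conrey, Farmer and Zirnbauer [CFZ] proved Theorem 1, and Huckleberry, Püttmann and Zirnbauer [HPZ] proved Theorem 2. They use Howe duality and differential equations for characters of Lie superalgebras.
2. Conrey, Forrester and Snaith [CFS] treat the smaller range of [BG]. They use Day's formula for Toeplitz determinants [D], which is the Toeplitz form of (1), and ratio formulas for Hermitian ensembles such as those in [BDS]. Day's formula also has a proof by Cauchy–Binet expansion; see [BS] and the discussion in [BM].
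3. Bump and Gamburd [BG] use character theory, Littlewood–Schur functions, Cauchy identities and Littlewood's branching rules.
4. Basor and Conrey [BC] treat all matrix sizes by expanding the Fredholm determinants in the Borodin–Okounkov–Case–Geronimo and Basor–Ehrhardt identities.
5. The shortest earlier route I know expresses the average of $k$ ratios as a $k\times k$ determinant of averages of one ratio. This comes from Giambelli's formula [BOS], or from the Cauchy–Vandermonde determinant of Basor and Forrester [BF] and a Schur complement [KG]. One then computes the average of one ratio and expands the result into Cauchy determinants. See [RV] for the unitary case.

**What is new is the proof.** We put the whole denominator into the weight. Polynomials orthogonal to all low powers for this weight can be written down at sight, and the average is a constant times their determinant. The constant is found by making the numerator equal to the denominator, so that the average is $1$.

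No nonzero integral has to be evaluated: not the average of one ratio, not the average of the denominators alone, and not even Weyl's normalizing constant. There are no Cauchy determinants, symmetric function identities or operators. One computation covers both orthogonal components in both parities, and the symplectic case is a corollary.

The ingredients are classical.

- The lemma in Section 3 is a variant of Christoffel's formula [Sz, §2.5]. Its proof merges two Vandermonde determinants, as Brézin and Hikami [BH] do for averages of products.
- The polynomials are of Bernstein–Szegő type [Sz, §§2.6, 11.2]. Van Diejen and Emsiz [DE] have used such polynomials for cubature on the orthogonal and symplectic groups.
- Normalizing at coinciding parameters is familiar from the supersymmetry method. The removal of surplus factors by limits is taken from [CFZ, HPZ].

To my knowledge they have not previously been combined into a proof of the ratios theorem.

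## 3. Weyl's formula and one lemma

Write
$$\Delta(z_1,\dots,z_m)=\prod_{i<j}(z_j-z_i)=\det\big(z_i^{j-1}\big).$$

**Weyl's integration formula** [M, Theorem 3.1] is the only result we quote. It gives the following densities for averaging symmetric functions of the eigenvalues, with respect to uniform measure on the unit circle in each variable.

- The eigenvalues $z_1,\dots,z_N$ of $g\in U(N)$ have density proportional to $|\Delta(z)|^2$.
- On a component $G$ of $O(n)$ we have
$$\det(I-xg)=c(x)\prod_{j=1}^N(1-xt_j)(1-x/t_j),$$
with $c$ as in the table below. The $t_j$ have density proportional to
$$\Delta(t_1+t_1^{-1},\dots,t_N+t_N^{-1})^2\prod_j|c(t_j)|^2.$$
- The eigenvalues of $g\in Sp(2N)$ are $t_1^{\pm1},\dots,t_N^{\pm1}$, and the $t_j$ have the same density as for $O^-(2N+2)$.

| $G$ | $SO(2N)$ | $SO(2N+1)$ | $O^-(2N+1)$ | $O^-(2N+2)$ |
|---|---|---|---|---|
| $c(x)$ | $1$ | $1-x$ | $1+x$ | $1-x^2$ |
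| $\eta$ | $1$ | $-1$ | $1$ | $-1$ |

**Lemma.** *Let $\mu$ be a finite measure with compact support in $\mathbb C$, and let $w$ be a continuous function on its support. Suppose that $k$ linearly independent polynomials $f_m$ of degree less than $N+k$ satisfy*
$$\int f_m(z)\,\bar z^{\,r}\,w(z)\,d\mu(z)=0\qquad(0\le r<N).\tag{4}$$
*Then there is a constant $C$ such that, for all $u\in\mathbb C^k$,*
$$\Delta(u)\int\prod_{j=1}^N\Big(w(z_j)\prod_{i=1}^k(u_i-z_j)\Big)\,|\Delta(z)|^2\,d\mu(z_1)\cdots d\mu(z_N)=C\det\big(f_m(u_i)\big).$$

*Proof.* Adjoin $p_1,\dots,p_N$ to the $f_m$ to get a basis of the polynomials of degree less than $N+k$. Changing basis in Vandermonde's determinant gives
$$\Delta(z)\,\Delta(u)\prod_{i,j}(u_i-z_j)=\Delta(z,u)=\mathrm{const}\cdot\det\begin{pmatrix}p_s(z_j)&f_m(z_j)\\ p_s(u_i)&f_m(u_i)\end{pmatrix}.$$
Expand the determinant over permutations, multiply by $\overline{\Delta(z)}\prod_jw(z_j)$, and integrate. A term containing some $f_m(z_j)$ integrates to zero by (4), because $\overline{\Delta(z)}$ has degree less than $N$ in $\bar z_j$. The remaining terms of the determinant add up to $\det(p_s(z_j))\det(f_m(u_i))$, and the first factor does not involve $u$. ∎

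## 4. Proof of Theorem 1

First let $K=Q$ and $L=R$. By continuity we may assume that the $\gamma_q$ are distinct and nonzero, and likewise the $\delta_r$.

**The polynomials.** Let $z_1,\dots,z_N$ be the eigenvalues of $-g^{-1}$, which is also Haar distributed. The ratio in (1) equals
$$(\alpha_1\cdots\alpha_L)^{-N}\prod_{j=1}^N\Big(w(z_j)\prod_{i=1}^{L+K}(\alpha_i-z_j)\Big),\qquad w(z)=\frac{(-z)^{-K}}{A(z)B(z)}.\tag{5}$$
Let $f_1,\dots,f_{K+L}$ be, in this order,
$$z^mB(z)\quad(0\le m<K),\qquad z^{N+K+m}A(z)\quad(0\le m<L).$$
These are polynomials of degree less than $N+K+L$. Multiplied by $w$, they become
$$\pm z^{m-K}/A(z)\qquad\text{and}\qquad\pm z^{N+m}/B(z).$$
On the unit circle, the Fourier series of the first contains only negative powers of $z$, and that of the second only powers $\ge N$. So (4) holds for uniform measure.

**The determinant.** Take the Laplace expansion of $\det(f_m(\alpha_i))$ along the last $L$ columns. The term that uses the rows in $S$ for these columns is
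$$\pm\,\Delta(\alpha_{S^c})\,\Delta(\alpha_S)\prod_{j\notin S}B(\alpha_j)\prod_{i\in S}\alpha_i^{N+K}A(\alpha_i),$$
where the sign is that of the permutation listing $S^c$ and then $S$, each in increasing order. With the same sign,
$$\Delta(\alpha)=\pm\,\Delta(\alpha_{S^c})\,\Delta(\alpha_S)\prod_{i\in S,\,j\notin S}(\alpha_i-\alpha_j).$$
Hence
$$\det\big(f_m(\alpha_i)\big)=\Delta(\alpha)\,(\alpha_1\cdots\alpha_L)^N\sum_ST_S.\tag{6}$$

**The constant.** Put $P=\prod_{q,r}(1-\gamma_q\delta_r)$, and consider the point
$$\alpha^*=(-1/\delta_1,\dots,-1/\delta_L,\,-\gamma_1,\dots,-\gamma_K),$$
whose coordinates are distinct and nonzero. Since $B(\alpha_j^*)=0$ for $j\le L$, only $S=\{1,\dots,L\}$ contributes there, and
$$\sum_ST_S=\frac{P\cdot P}{P}=P\ne0.$$
By (6), the $f_m$ are therefore linearly independent. The lemma, with (5) and (6), shows that the average in (1) is $C\sum_ST_S$ for some $C$ independent of $\alpha$. At $\alpha^*$ the ratio being averaged is identically $1$. So $C=1/P$, which proves (1) when $K=Q$ and $L=R$.

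**Removing factors.** Setting $\gamma_Q=0$ or $\delta_R=0$ turns (1) into the formula with one denominator factor fewer.

If $\alpha_{L+K}\to0$, the terms with $L+K\notin S$ tend to the terms of the formula for $K-1$. The others are $O(|\alpha_{L+K}|^{N+K-Q})$. So we may pass from $K$ to $K-1$ provided $Q\le N+(K-1)$.

If $\alpha_1\to\infty$, the terms with $1\in S$ tend to the terms of the formula for $L-1$. The others are $O(|\alpha_1|^{R-N-L})$. So we may pass from $L$ to $L-1$ provided $R\le N+(L-1)$.

For the general case, start from the case already proved, with $\max(K,Q)$ ratios in $g$ and $\max(L,R)$ ratios in $g^{-1}$. Remove the surplus denominator factors and then the surplus numerator factors. The hypotheses $Q\le N+K$ and $R\le N+L$ permit every step. ∎

## 5. Proof of Theorem 2

We begin with (a). First let $k=l$. By continuity we may assume that the $y_j$ are distinct and nonzero.

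**The polynomials.** Put $u_i=x_i+1/x_i$ and $z_j=t_j+1/t_j$. Since $(1-x_it_j)(1-x_i/t_j)=x_i(u_i-z_j)$, we have
$$Z=\prod_{i=1}^k\frac{x_i^Nc(x_i)}{c(y_i)}\;\prod_{j=1}^N\Big(w(z_j)\prod_{i=1}^k(u_i-z_j)\Big),\qquad w(t+1/t)=\frac1{h(t)h(1/t)}.\tag{7}$$
By Weyl's formula, the law of the $z_j$ is proportional to $\Delta(z)^2\prod_jd\mu(z_j)$. Here $\mu$ is the measure on $[-2,2]$ obtained from $c(t)c(1/t)\,d\theta$, $t=e^{i\theta}$, by the map $t\mapsto t+1/t$.

For $0\le m<k$ put $\varphi_m(x)=x^{N+m}h(1/x)/c(1/x)$. The table gives $c(x)=\eta x^{n-2N}c(1/x)$, so
$$\varphi_m(1/x)+\varphi_m(x)=\frac{x^{-m}h(x)+\eta x^{n+m}h(1/x)}{x^Nc(x)}.\tag{8}$$
The table also shows that each zero of $c$ is simple and satisfies $x=1/x$ and $\eta x^n=-1$. The numerator in (8) vanishes at such a point.

Thus (8) is a Laurent polynomial invariant under $x\mapsto1/x$, and so equals $f_m(x+1/x)$ for a polynomial $f_m$. Its pole at $x=0$ has order at most $\max(N+m,\,N+k-n-m)$, so $\deg f_m<N+k$.

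For $0\le r<N$, the symmetry $t\mapsto1/t$ gives
$$\int f_m(z)\,z^r\,w(z)\,d\mu(z)=2\int_0^{2\pi}t^{N+m}(t+1/t)^r\,\frac{c(t)}{h(t)}\,d\theta=0,$$
because the last integrand is holomorphic on the closed unit disc and vanishes at $t=0$. As $z$ is real, this is (4).

**The determinant.** By (8) and linearity in each row,
$$\begin{aligned}\prod_ix_i^Nc(x_i)\cdot\det\big(f_m(u_i)\big)&=\sum_\varepsilon\Big(\prod_{i:\,\varepsilon_i=-1}\eta x_i^n\Big)\prod_ih(x_i^{\varepsilon_i})\cdot\Delta(x_1^{-\varepsilon_1},\dots,x_k^{-\varepsilon_k})\\&=\Delta(u)\sum_\varepsilon T_\varepsilon.\end{aligned}\tag{9}$$
The second equality uses
$$u_j-u_i=(x_j^{-\varepsilon_j}-x_i^{-\varepsilon_i})(1-x_i^{\varepsilon_i}x_j^{\varepsilon_j}).$$

**The constant.** Consider the point $x=y$, where the $u_i$ are distinct. Since $h(1/y_i)=0$, only $\varepsilon=(1,\dots,1)$ contributes there, and
$$\sum_\varepsilon T_\varepsilon=\frac{\prod_{i,j}(1-y_iy_j)}{\prod_{i<j}(1-y_iy_j)}=\prod_{i\le j}(1-y_iy_j)\ne0.$$
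By (9), the $f_m$ are therefore linearly independent. The lemma, with (7) and (9), shows that $\mathbb E_GZ=C\sum_\varepsilon T_\varepsilon$ for some $C$ independent of $x$. At $x=y$ we have $Z=1$. This determines $C$ and proves (2) when $k=l$.

**Removing factors.** Setting $y_l=0$ turns (2) into the formula for $l-1$. If $x_k\to0$, the terms with $\varepsilon_k=1$ tend to the terms of the formula for $k-1$, and the others are $O(|x_k|^{n-l+k-1})$. So we may pass from $k$ to $k-1$ provided $l\le n+(k-1)-1$. Starting with $\max(k,l)$ ratios and removing the surplus factors proves (a).

**The symplectic group.** By Weyl's formula,
$$\mathbb E_{Sp(2N)}Z=\frac{\prod_j(1-y_j^2)}{\prod_i(1-x_i^2)}\;\mathbb E_{O^-(2N+2)}Z.$$
Apply (a) with $n=2N+2$ and $\eta=-1$. For the indices with $\varepsilon_i=-1$, use
$$\frac{-x_i^{2N+2}}{1-x_i^2}=\frac{x_i^{2N}}{1-x_i^{-2}}.$$
This gives (3) for $l\le2N+k+1$. ∎
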